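\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\V{\mathcal{V}}
\def\sym{\nabla^{\mathrm s}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}

\title{A criterion for finite-dimensionality of tropical Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

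\begin{document}
\maketitle

\begin{abstract}
We determine which closed integral affine manifolds have a finite-dimensional tropical Chow group of points.
Mu\~niz-Brea proved that a non-zero tropical form of degree at least two rules this out.
We prove that there is exactly one further obstruction, the absence of a positive definite divergence-free symmetric tensor, and that the Albanese map is an isomorphism when neither obstruction is present.
It follows that the tropical analog of Bloch's conjecture holds for Hessian manifolds of any dimension.
For general integral affine manifolds it fails in every dimension at least two, starting with a Klein bottle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Algebraic Chow groups}
The size of the Chow group of points of a smooth complex projective variety $Y$ is expected to be governed by the holomorphic forms on $Y$.
Size is measured as follows, where $\CH_0(Y)_{\hom}$ is the subgroup of classes of degree zero.

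\begin{defn}[\cite{Mum}]\label{def:fd}
The group $\CH_0(Y)_{\hom}$ is \emph{finite-dimensional} if there is an integer $k$ such that each of its elements has the form $\sum_{i=1}^k(y_i^+-y_i^-)$ with $y_i^\pm\in Y$.
Otherwise it is \emph{infinite-dimensional}.
\end{defn}

By theorems of Mumford \cite{Mum} and Roitman \cite{Roi}, finite-dimensionality forces all holomorphic forms of degree at least two to vanish.
Bloch's conjecture \cite{Blo75} and its extension to higher dimensions predict the converse: if these forms vanish, the Albanese map should be an isomorphism.
This was proved for surfaces not of general type in \cite{BKL}, and a proof for all surfaces has been announced in \cite{Ope}.
In this paper we settle the corresponding question for integral affine manifolds of arbitrary dimension.

\subsection{Tropical Chow groups}\label{sec:introtrop}
Throughout, $B$ is a closed, connected integral affine manifold of dimension $n\geq1$, so its transition functions lie in $\R^n\rtimes\GL(n,\Z)$.
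We assume neither that $B$ is orientable nor that it is complete.
We write $T_\Z B$ for the lattice of integral tangent vectors and $T^*_\Z B$ for its dual.
A \emph{tropical $p$-form} is an element of $H^0(\wedge^pT^*_\Z B)$.

We follow the conventions of \cite{MB}.
A \emph{tropical curve} is a finite, balanced, rational polyhedral complex of pure dimension one with positive integer weights $w_e$.
A tropical curve $\Gamma\subset B\times\R$ is \emph{horizontal at infinity} if each unbounded edge $e$ is a ray in a line $\{b_e\}\times\R$.
Such a curve determines a $0$-cycle
$$
z(\Gamma)=\sum_{e\text{ unbounded}}\pm w_e\,b_e,
$$
where the sign records whether $e$ tends to $+\infty$ or to $-\infty$.
The \emph{tropical Chow group} $\CH_0(B)$ is the free abelian group on the points of $B$ modulo all the cycles $z(\Gamma)$.
Definition \ref{def:fd} applies to it unchanged.
Integrating tropical $1$-forms along paths gives the \emph{Albanese map}
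$$
\alb:\CH_0(B)_{\hom}\to\Alb(B)=\Hom(H^0(T^*_\Z B),\R)/H_1(B;\Z).
$$

The main theorem of \cite{MB} says that $\CH_0(B)_{\hom}$ can be finite-dimensional only if
\begin{equation}\label{eq:vanish}
H^0(\wedge^pT^*_\Z B)=0\quad\text{for all }p\geq2.\tag{$*$}
\end{equation}
The same paper shows that $\alb$ is an isomorphism for one family of Klein bottles.

\subsection{Main results}
We complete \eqref{eq:vanish} to a necessary and sufficient condition.
The missing part can be expressed either through curves or through a linear differential equation.

\begin{defn}
We call $B$ \emph{curve-connected} if any two of its points lie on a connected compact tropical curve in $B$.
A \emph{balanced metric} on $B$ is a smooth positive definite section $\sigma$ of $\operatorname{Sym}^2TB$ with $\dv\sigma=0$, that is, with $\sum_j\partial_j\sigma^{ij}=0$ in affine coordinates.
\end{defn}

\begin{mainthm}[= Theorem \ref{thm:main}]\label{main:1}
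For a closed connected integral affine manifold $B$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\CH_0(B)_{\hom}$ is finite-dimensional.
\item[(b)] $\alb:\CH_0(B)_{\hom}\to\Alb(B)$ is an isomorphism.
\item[(c)] $B$ satisfies \eqref{eq:vanish} and is curve-connected.
\item[(d)] $B$ satisfies \eqref{eq:vanish} and has a balanced metric.
\end{enumerate}
\end{mainthm}

The affine counterpart of a K\"ahler metric is a \emph{Hessian metric}, a Riemannian metric that is locally of the form $(\partial_i\partial_jf)$.
Theorem \ref{main:1} proves the tropical Bloch conjecture whenever such a metric exists.
It also shows that some hypothesis is needed.

\begin{mainprop}[= Proposition \ref{prop:examples}]\label{main:2}\leavevmode
\begin{enumerate}
\item If $B$ has a Hessian metric, then $\alb$ is an isomorphism if and only if \eqref{eq:vanish} holds.
\item In every dimension $n\geq2$ there is a $B$ that satisfies \eqref{eq:vanish} and has infinite-dimensional $\CH_0(B)_{\hom}$.
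\item If $n=2$, then $\CH_0(B)_{\hom}$ is finite-dimensional if and only if $B$ is non-orientable and has finite linear holonomy.
\end{enumerate}
\end{mainprop}

One cannot replace `balanced' by `Hessian' in Theorem \ref{main:1}.
Example \ref{ex:sol} is a $3$-manifold with no Hessian metric whose Chow group is $\Z\oplus\R/\Z$.

For curve-connected manifolds, the top degree of a tropical form can also be read off from the Chow group.
Say that $\CH_0(B)$ is \emph{supported in dimension $r$} if it is generated by the points of finitely many rational polyhedra of dimension at most $r$, each lying in a chart.
No balancing condition is imposed on the polyhedra.

\begin{mainthm}[= Theorem \ref{thm:support}]\label{main:3}
Let $B$ be curve-connected and let $r\geq0$.
Then $\CH_0(B)$ is supported in dimension $r$ if and only if $H^0(\wedge^pT^*_\Z B)=0$ for all $p>r$.
\end{mainthm}

\subsection{Connections to other work}
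The implication (a)$\Rightarrow$\eqref{eq:vanish} is due to Mu\~niz-Brea \cite{MB}, whose proof bounds the dimension of isotropic families of cycles.
We include a different proof, modelled on the Dehn and Hadwiger invariants of scissors congruence, because Theorem \ref{main:3} requires it.
Statement (b) was known for circles by the tropical Abel--Jacobi theorem \cite{MZ}, and for the Klein bottles treated in \cite{MB}, which form one of the families in Sepe's classification \cite{Sep}.

Sheridan and Smith \cite{SS} showed that a shortage of curves affects $0$-cycles: a sufficiently irrational torus contains no tropical curve, so there are no relations among its points.
Such tori carry $2$-forms, and so they do not test the converse of the theorem in \cite{MB}.
They also carry constant balanced metrics, which shows that (d)$\Rightarrow$(c) has to use \eqref{eq:vanish}.
The failure of tori to be algebraic is studied through effective divisors in \cite{KY}.
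The iterated differences of Section \ref{sec:differences} are a local version of Bloch's filtration on the $0$-cycles of an abelian variety \cite{Blo76}, whose analog for Lagrangian fibers over polarized tropical tori is studied in \cite{MB2}.

A balanced metric on $B$ determines a closed positive $(n-1,n-1)$-form on the complex manifold $TB/T_\Z B$.
This is a balanced metric in the sense of Michelsohn \cite{Mic}, of the semi-flat kind considered in \cite{LTY}, which explains the name.
Our passage from curves to metrics uses Hahn--Banach duality in the manner of Sullivan \cite{Sul} and Michelsohn.
The opposite passage is harder, because the edges of a tropical curve must have rational directions while its vertices need not be rational.
It leads to $1$-forms that need not be measurable, and we use \eqref{eq:vanish} to prove that they are regular.

Finally, a tropical curve can be viewed as a network under tension.
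Lemma \ref{lem:hull} is a dual version, for edges of rational direction, of the rigidity of non-pointed vertices under expansive motions \cite{CDR,RSS,BS}.
The facts on monotone maps in Section \ref{sec:monotone} are classical (see \cite{AA}); we prove the versions that we need.

\section{Preliminaries}
By a \emph{chart} we mean an integral affine chart with convex image, and we identify it with that image.
The charts define a flat connection $\nabla$ and a Lebesgue measure on $B$.
Let $N$ be the fiber of $T_\Z B$ at a base point, let $\pi=\pi_1(B)$, and let $(\wedge^pN)_\pi$ be the group of coinvariants of the linear holonomy.
Tropical $p$-forms are the homomorphisms from this finitely generated group to $\Z$, and parallel real $p$-forms are the homomorphisms to $\R$.
Therefore
\begin{equation}\label{eq:coinv}
H^0(\wedge^pT^*_\Z B)=0\iff(\wedge^pN)_\pi\text{ is finite}\iff\text{all parallel $p$-forms vanish}.
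\end{equation}

\subsection{Background on tropical curves}
A \emph{segment} will always mean a segment $[x,y]$ in a chart with $y=x+\ell u$, where $\ell>0$ and $u\in\Z^n$ is primitive.
Let $\V=\bigoplus_{x\in B}T_xB$ be the algebraic direct sum, and write $v_x$ for a vector $v$ placed in the summand $T_xB$.
Put
$$
\partial[x,y]=u_y-u_x\in\V.
$$
This does not depend on the order of $x$ and $y$, and it is additive under subdivision.
A compact tropical curve in $B$ is the same as a finite sum $\sum w_ie_i$ of segments, with $w_i\in\Z_{>0}$, such that $\sum w_i\partial e_i=0$.
To recover the polyhedral complex, subdivide at intersections and add the weights on overlaps.

A linear functional on $\V$ is an arbitrary section $\alpha$ of $T^*B$, with no regularity assumed.
Its value on $\partial[x,y]$ is $\alpha_y(u)-\alpha_x(u)$.

Let $P\subset\V$ be the cone of non-negative real combinations of the elements $\partial e$.
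A \emph{face} of $P$ is a convex subcone $\F\ni0$ such that $a,b\in P$ and $a+b\in\F$ imply $a,b\in\F$.
We will use the faces
$$
P_0=P\cap(-P),\qquad P_g=\{a\in P:\lambda g-a\in P\text{ for some }\lambda\geq0\}\quad(g\in P).
$$
We say that a segment $e$ \emph{belongs to} $\F$ if $\partial e\in\F$.
A subdivided segment belongs to $\F$ if and only if all its pieces do.

\begin{lem}\label{lem:P0}
A segment belongs to $P_0$ if and only if it is contained in a compact tropical curve.
\end{lem}
\begin{proof}
If a curve $C$ contains $e$, then after subdivision $C-e$ has non-negative weights, so $-\partial e\in P$.
Conversely, if $-\partial e\in P$, there is a relation $\sum a_i\partial e_i=0$ with $e_1=e$ and all $a_i>0$.
This is a finite system of linear equations in the $a_i$ with integer coefficients.
It has a positive real solution, hence a positive rational one, hence a positive integral one.
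\end{proof}

\subsection{Tropical linear equivalence}
Let $\tau$ be the coordinate on $\R$, and let $\Gamma\subset B\times\R$ be horizontal at infinity.
Write $v(e)$ for the vertex of an unbounded edge $e$.
Evaluating an arbitrary section $\alpha$ of $T^*(B\times\R)$ on the balancing conditions and summing over the vertices gives
\begin{equation}\label{eq:stokes}
\sum_{e\text{ bounded}}w_e\,\alpha(\partial e)=\sum_{e\text{ unbounded}}\pm w_e\,\alpha_{v(e)}(\partial_\tau).
\end{equation}
The choice $\alpha=d\tau$ shows that $z(\Gamma)$ has degree zero.

Equation \eqref{eq:stokes} also shows that $\alb$ is well defined.
Orient the bounded edges by primitive vectors $u_e$.
By balancing, the $1$-chain $\gamma=\sum w_e\,d\tau(u_e)\,\mathrm{pr}_B(e)$ has boundary $z(\Gamma)$.
For a tropical $1$-form $a$, the integral $\int_\gamma a$ is the left side of \eqref{eq:stokes} for $\alpha=\tau a$, and the right side is then zero.

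\subsection{Finite differences}\label{sec:differences}
Let $\chi$ be a function from a convex open subset of $\R^n$ to an abelian group $M$, and put $\Delta_v\chi(x)=\chi(x+v)-\chi(x)$.
These operators commute and satisfy
\begin{equation}\label{eq:additive}
\Delta_{v+v'}=\Delta_v+\Delta_{v'}+\Delta_v\Delta_{v'}.
\end{equation}
We call $\chi$ \emph{line-affine} if $\Delta_{su}\Delta_{tu}\chi=0$, wherever this is defined, for all $u\in\Z^n$ and $s,t\in\R$.
Each $\Delta_v$ is a sum of translates of differences in the coordinate directions, and among any $n+1$ coordinate directions two coincide.
So a line-affine function satisfies
\begin{equation}\label{eq:pigeon}
\Delta_{v_0}\cdots\Delta_{v_n}\chi=0.
\end{equation}
This holds for all $v_i$ if the domain is $\R^n$, and locally for small $v_i$ in general.

A function $\chi:B\to M$ is \emph{line-affine} if it is so in every chart.
Its \emph{degree} is the least $p\geq0$ such that every point has a neighborhood on which all $(p+1)$-fold differences with sufficiently small increments vanish.
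The degree is at most $n$ by \eqref{eq:pigeon}, and it is zero exactly when $\chi$ is constant.

\begin{lem}\label{lem:symbol}
Let $\chi:B\to M$ be line-affine of degree $p\geq1$.
There are non-zero multi-additive maps $H_x:(T_xB)^p\to M$, preserved by parallel transport, such that
$$
H_x(v_1,\dots,v_p)=\Delta_{v_1}\cdots\Delta_{v_p}\chi(x)
$$
for small $v_i$, locally uniformly in $x$.
Moreover, $B$ has a non-zero tropical $p$-form.
\end{lem}
\begin{proof}
For small $v_i$ the right side is locally independent of $x$, and by \eqref{eq:additive} it is additive in each $v_i$.
It therefore has a unique multi-additive extension, given by $H_x(v_1,\dots,v_p)=m^pH_x(v_1/m,\dots,v_p/m)$ for any large integer $m$.
The extension is locally independent of $x$, that is, parallel.
If it vanished at one point it would vanish everywhere, and $\chi$ would have degree less than $p$.

Let $u_1,\dots,u_p\in N$.
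Since $\chi$ is line-affine, $H(t_1u_1,\dots,t_pu_p)=0$ whenever two of the $u_i$ agree; this holds for small $t_i$, and then for all $t_i$ by additivity.
As $H$ is invariant under holonomy, we obtain a homomorphism
\begin{align*}
(\wedge^pN)_\pi\otimes_\Z\R^{\otimes p}&\to M,\\
(u_1\wedge\dots\wedge u_p)\otimes(t_1\otimes\dots\otimes t_p)&\mapsto H(t_1u_1,\dots,t_pu_p),
\end{align*}
where all tensor products are over $\Z$.
It is non-zero, because the vectors $tu$ generate the tangent space as a group.
The tensor product of a finite group with a divisible group is zero, so $(\wedge^pN)_\pi$ is infinite.
Now apply \eqref{eq:coinv}.
\end{proof}

\subsection{Monotone 1-forms}\label{sec:monotone}
A map $\alpha:E\to(\R^n)^*$ on a set $E\subset\R^n$ is \emph{monotone} if $(\alpha_y-\alpha_x)(y-x)\geq0$ for all $x,y\in E$.
For a $1$-form $\beta$ with distribution coefficients, let $\sym\beta$ be the symmetric part of $\nabla\beta$, so that $\sym\beta(v,v)=\partial_v\beta(v)$ for constant vectors $v$.
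We write $\sym\beta\geq0$ if all these distributions are non-negative.
In that case $\sym\beta$ is a positive semidefinite matrix of measures.

For a smooth section $\sigma$ of $\operatorname{Sym}^2TB$, integration by parts on $B$ gives $\langle\sym\beta,\sigma\rangle=-\langle\beta,\dv\sigma\rangle$.
In particular:
\begin{equation}\label{eq:obstruction}
\text{if $B$ has a balanced metric and $\sym\beta\geq0$ on $B$, then $\sym\beta=0$.}
\end{equation}

\begin{lem}\label{lem:limit}
Let $U\subset\R^n$ be convex and open, let $E\subset U$ be dense, and let $\alpha:E\to(\R^n)^*$ be monotone.
Then $\alpha$ is bounded near each point of $U$, and $\bar\alpha_x=\lim_{E\ni y\to x}\alpha_y$ exists for almost every $x\in U$.
The form $\bar\alpha$ has coefficients in $L^\infty_{\mathrm{loc}}(U)$ and satisfies $\sym\bar\alpha\geq0$.
\end{lem}
\begin{proof}
Given $x\in U$, choose $p_0,\dots,p_n\in E$ spanning a simplex with $x$ in its interior.
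For $y\in E$ near $x$ we have
\begin{equation}\label{eq:bound}
\alpha_y(p_i-y)\leq\alpha_{p_i}(p_i-y)\leq\text{const}.
\end{equation}
The convex hull of the vectors $p_i-y$ contains a fixed ball about $0$, so $\alpha_y$ is bounded.

Call the limit of a convergent sequence $\alpha_{y_j}$, with $y_j\in E$ and $y_j\to x$, a \emph{cluster value} at $x$.
The monotonicity inequality passes to cluster values.
Fix a coordinate vector $v$, and let $f^+(x)$ and $f^-(x)$ be the largest and smallest values taken on $v$ by cluster values at $x$.
These functions are semicontinuous, and $f^+(x)\leq f^-(x+sv)$ for $s>0$.
So on each line parallel to $v$ the open intervals $(f^-(x),f^+(x))$ are disjoint, and only countably many are non-empty.
By Fubini's theorem $f^+=f^-$ almost everywhere.
Hence $\bar\alpha$ exists almost everywhere and is measurable.
It is monotone on its domain, which gives $\partial_v\bar\alpha(v)\geq0$ for every $v\in\R^n$.
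\end{proof}

\begin{lem}\label{lem:representative}
A distributional $1$-form $\beta$ on $B$ with $\sym\beta\geq0$ is represented by an everywhere defined section of $T^*B$ that is monotone in every chart.
\end{lem}
\begin{proof}
In a chart, the mollifications $\beta^\epsilon$ satisfy $\sym\beta^\epsilon\geq0$, so they are monotone.
Take a simplex with vertices $p_i$ around a given point.
Integrate the inequality $\beta^\epsilon_y(p-y)\leq\beta^\epsilon_p(p-y)$ in $p$ against a smooth compactly supported probability density with barycenter $p_i$.
The left side becomes $\beta^\epsilon_y(p_i-y)$.
The right side becomes an affine function of $y$ whose coefficients converge as $\epsilon\to0$.
As in \eqref{eq:bound}, the forms $\beta^\epsilon$ are therefore locally bounded, uniformly in $\epsilon$.

Thus $\beta$ has coefficients in $L^\infty_{\mathrm{loc}}$.
On the set $E\subset B$ of its Lebesgue points we have $\beta^\epsilon\to\beta$, so $\beta|_E$ is monotone in every chart.
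Extend $\beta|_E$ by choosing a cluster value at each point outside $E$.
\end{proof}

\section{Tropical curves and balanced metrics}

\subsection{Curve-connected manifolds}
Fix a face $\F$ of $P$.
A \emph{star} at $x$ is a finite collection of segments $[x,p_i]$ that lie in one chart and belong to $\F$, such that $x$ lies in the relative interior $Q$ of the convex hull of the $p_i$.
We call $Q$ the \emph{hull} of the star.
It consists of the convex combinations of the $p_i$ with all coefficients positive.

\begin{lem}\label{lem:hull}
Every segment contained in the hull of a star belongs to $\F$.
\end{lem}
\begin{proof}
For $p,q$ in the chart put $\delta(p,q)=(q-p)_q-(q-p)_p\in\V$.
This is zero if $p=q$, and it is a positive multiple of $\partial[p,q]$ if $[p,q]$ is a segment.
If $z=\sum m_ip_i$ with $\sum m_i=1$, then
\begin{equation}\label{eq:lagrange}
\sum_im_i\,\delta(z,p_i)=\sum_{i<j}m_im_j\,\delta(p_i,p_j),
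\end{equation}
since both sides equal $\sum_im_i(p_i-z)_{p_i}$.

\emph{Step 1. If $y,z\in Q$ and all the $p_i$ lie in one grid $x+\theta\Q^n$, with $\theta>0$, then $\delta(y,z)\in\F$.}
For any two points $p,q$ of the grid we have $\delta(p,q)\in P$.
So for a barycenter in the grid with all $m_i>0$, if the terms on one side of \eqref{eq:lagrange} all lie in $\F$, then so do those on the other side.
Taking the barycenter to be $x$ gives $\delta(p_i,p_j)\in\F$ for all $i,j$.
Taking it to be $y$ gives $\delta(y,p_i)\in\F$ for all $i$.
Finally, add $y$ to the points $p_i$, which does not change $Q$, and take the barycenter to be $z$.
This gives $\delta(z,y)\in\F$.

\emph{Step 2. If $y\in Q$ lies in some grid $x+\theta\Q^n$, then every segment $[y,z]\subset Q$ belongs to $\F$.}
The grid is dense in every line of rational direction that meets it.
So we can move $z$ slightly away from $y$, and each $p_i$ slightly towards $x$, until all these points lie in the grid.
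The shortened segments still form a star at $x$.
Its hull contains $x+\lambda(Q-x)$, where $\lambda<1$ is as close to $1$ as we wish, and so it may be assumed to contain $y$ and $z$.
Step 1 now applies.

\emph{Step 3.}
Call $y\in Q$ \emph{full} if every segment $[y,z]\subset Q$ belongs to $\F$.
By Step 2, $x$ is full.
Suppose that $y$ is full and that $[y,y']$ and $[y',z]$ are segments in $Q$.
The directions of $Q$ form a rational subspace, so the points joined to $y$ by a segment are dense in $Q$.
Finitely many of them therefore give a star at $y$ whose hull contains $y'$ and $z$.
Step 2, applied to this star, shows that $[y',z]$ belongs to $\F$.
Hence $y'$ is full.
Every point of $Q$ is reached from $x$ by a chain of segments in $Q$, so every point is full.
\end{proof}

\begin{prop}\label{prop:segments}
The manifold $B$ is curve-connected if and only if every segment is contained in a compact tropical curve, that is, if and only if $P=P_0$.
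\end{prop}
\begin{proof}
Call a segment \emph{good} if it belongs to $P_0$; by Lemma \ref{lem:P0}, this means that it lies on a curve.
Suppose that all segments are good.
Join two given points by a chain of segments, choose a connected curve containing each segment, and add these curves.
The sum is a connected curve through both points.

For the converse, let $D_x\subset T_xB$ be the span of the directions of the good segments with endpoint $x$.
If $D_x\neq0$, a sum of finitely many curves through $x$ is a curve whose edges at $x$ span $D_x$.
By balancing, short initial pieces of these edges form a star for the face $P_0$, and its hull is a neighborhood of $x$ in $x+D_x$.
By Lemma \ref{lem:hull},
\begin{equation}\label{eq:local}
\text{all segments in $x+D_x$ that are close enough to $x$ are good.}
\end{equation}

Let $[x,y]$ be good.
By \eqref{eq:local} at $y$, it extends slightly beyond $y$ to a good segment $[x,y']$.
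Adding $[x,y']$ to the star at $x$ gives a star whose hull is open in $x+D_x$ and contains $y$.
Lemma \ref{lem:hull} shows that $D_x\subset D_y$ in the chart, and by symmetry $D_x=D_y$.
Thus $D$ is parallel along good segments.

Now let $B$ be curve-connected, and fix $x\in B$.
Let $\dev:\tilde B\to\R^n$ be a developing map that sends a lift $\tilde x$ of $x$ to $0$, and use it to view $D_x$ as a subspace of $\R^n$.
Each point of $B$ is the end of a chain of good segments starting at $x$.
By the previous paragraph, the lift of this chain starting at $\tilde x$ stays in $\dev^{-1}(D_x)$.
So $\dev^{-1}(D_x)$ maps onto $B$.
It would have measure zero if $D_x$ were a proper subspace, hence $D_x=T_xB$.
As $x$ was arbitrary, \eqref{eq:local} shows that every segment can be subdivided into good ones.
\end{proof}

\subsection{From curves to metrics}

\begin{prop}\label{prop:tometric}
If $B$ is curve-connected, then it has a balanced metric.
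\end{prop}
\begin{proof}
Suppose that it has none.
Then the open convex cone of positive definite tensors in the Fr\'echet space $C^\infty(\operatorname{Sym}^2TB)$ misses $\ker(\dv)$.
By the Hahn--Banach theorem, some continuous functional $L$ is positive on the cone and zero on $\ker(\dv)$.

The symbol $\sigma\mapsto\sigma(\xi,-)$ of $\dv$ is onto for $\xi\neq0$.
So $\dv\circ\dv^*$ is elliptic, where the adjoint is taken for any Riemannian metric, and its image in $C^\infty(TB)$ is closed and of finite codimension.
The image of $\dv$ contains this subspace, so it is closed as well.
By the open mapping and Hahn--Banach theorems, $L(\sigma)=-\langle\beta,\dv\sigma\rangle$ for some distributional $1$-form $\beta$.
In other words $\sym\beta=L$, which is non-negative and non-zero.

By Lemma \ref{lem:representative}, $\beta$ is represented by a section $\alpha$ that is monotone in every chart.
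As a functional on $\V$, this section is non-negative on $P$.
But $P=-P$ by Proposition \ref{prop:segments}, so $\alpha$ vanishes on $P$.
Thus $\alpha(u)$ is constant along lines of direction $u$ for every integral vector $u$.
It follows that $\sym\beta(u,u)=0$ for all such $u$, so $\sym\beta=0$, a contradiction.
\end{proof}

\subsection{From metrics to curves}
We will use the following observation about a distributional differential form $\eta$ of positive degree:
\begin{equation}\label{eq:killing}
\text{if $\partial_v\eta(v,\dots)=0$ for all constant $v$, then $\nabla\eta$ is a parallel differential form.}
\end{equation}
Indeed, the hypothesis says that $\nabla\eta$ is alternating.
Then $\nabla\nabla\eta$ is symmetric in its first two arguments and skew in its second and third, and any such tensor is zero.

\begin{prop}\label{prop:tocurves}
If $B$ satisfies \eqref{eq:vanish} and has a balanced metric, then it is curve-connected.
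\end{prop}
\begin{proof}
Suppose not, so that $P\neq P_0$ by Proposition \ref{prop:segments}.

\emph{Step 1. There is a section $\alpha$ of $T^*B$ that is non-negative on $P$ and does not vanish on $P$.}
Cover $B$ by the hulls of finitely many coordinate crosses, each consisting of $2n$ segments issuing from a point.
Let $g\in P$ be the sum of $\partial e$ over all these segments $e$.
The crosses are stars for the face $P_g$.
Any segment can be cut into pieces that each lie in one of the hulls, so Lemma \ref{lem:hull} gives $P_g=P$.
Moreover $-g\notin P$, since otherwise $P_g\subset P_0$.

For $a$ in the vector space $P-P$, put
$$
q(a)=\inf\{\lambda\in\R:\lambda g-a\in P\}.
$$
The set is non-empty because $P_g=P$.
It is bounded below, because $\lambda g-a\in P$ and $\mu g+a\in P$ imply $(\lambda+\mu)g\in P$, and hence $\lambda\geq-\mu$.
The function $q$ is sublinear, so by the Hahn--Banach theorem there is a linear functional $\alpha\leq q$.
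For $a\in P$ we have $q(-a)\leq0$, so $\alpha(a)\geq0$.
Similarly $q(-g)\leq-1$ gives $\alpha(g)\geq1$.
Extend $\alpha$ linearly to $\V$.

\emph{Step 2. Limits of $\alpha$ along cosets of $\Q^n$.}
Let $U$ be a chart and let $c\in\R^n$.
Any two points of $E_c=U\cap(c+\Q^n)$ are joined by a segment, so $\alpha|_{E_c}$ is monotone.
Let $A^c$ be the limit form given by Lemma \ref{lem:limit}, regarded as an element of $L^\infty_{\mathrm{loc}}(U;(\R^n)^*)$.
It satisfies $\sym A^c\geq0$.
For the rest of the proof, difference operators act on the parameter $c$, and derivatives act on the point of $U$.
We claim that
\begin{equation}\label{eq:key}
\Delta_{tu}A(u)=0\qquad\text{for all }u\in\Z^n,\ t\in\R.
\end{equation}
Fix $s>0$.
For almost every $x$ with $x,x+su\in U$, the limits defining $A^c_x$ and $A^{c+tu}_{x+su}$ both exist.
Choose $y_j\in E_c$ tending to $x$ and positive $s_j\in t+\Q$ tending to $s$.
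For large $j$ we have $y_j+s_ju\in E_{c+tu}$, and $\alpha_{y_j}(u)\leq\alpha_{y_j+s_ju}(u)$ because $\alpha\geq0$ on $P$.
In the limit, $A^c_x(u)\leq A^{c+tu}_{x+su}(u)$.
Translation is continuous in $L^1_{\mathrm{loc}}$, so letting $s\to0$ gives $A^c(u)\leq A^{c+tu}(u)$ almost everywhere.
Exchanging $c$ and $c+tu$ proves \eqref{eq:key}.

\emph{Step 3. The map $c\mapsto A^c$ is line-affine, and $\sym A^c$ does not depend on $c$.}
For $u,v\in\Z^n$, equation \eqref{eq:key} for the vectors $u+v$, $u$ and $v$ gives
$$
0=\Delta_{t(u+v)}A(u)+\Delta_{t(u+v)}A(v)=\Delta_{tv}A(u)+\Delta_{tu}A(v).
$$
Applying $\Delta_{su}$ and using \eqref{eq:key} again, we get $\Delta_{su}\Delta_{tu}A(v)=0$.
So $A$ is line-affine.
In particular,
$$
0\leq\sym A^{c+mtu}=\sym A^c+m\,(\sym A^{c+tu}-\sym A^c)\qquad\text{for all }m\in\Z.
$$
Letting $m\to\pm\infty$ gives $\sym A^{c+tu}=\sym A^c$.
The vectors $tu$ generate $\R^n$, so the second assertion follows.

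\emph{Step 4. The form $A^c$ does not depend on $c$.}
By \eqref{eq:pigeon}, there is a least $k\geq0$ such that all $(k+1)$-fold differences of $A$ vanish in every chart.
Suppose that $k\geq1$.
The $k$-fold differences are independent of $c$, and by \eqref{eq:additive} they are additive in each increment.
So we can fix $t_1,\dots,t_k\in\R$ such that the $\Z$-multilinear expression
$$
\eta(u_0,u_1,\dots,u_k)=\Delta_{t_1u_1}\cdots\Delta_{t_ku_k}A(u_0),\qquad u_i\in\Z^n,
$$
is non-zero in some chart.
By \eqref{eq:key} it vanishes when $u_0=u_i$ for some $i\geq1$.
It therefore changes sign under the transpositions $(0\ i)$, which generate the symmetric group.
Thus $\eta$ defines, in every chart, a $(k+1)$-form with coefficients in $L^\infty_{\mathrm{loc}}$.

A transition map $x\mapsto Gx+b$ takes $c+\Q^n$ to $Gc+b+\Q^n$.
So it identifies the form $A^c$ of the first chart with the form $A^{Gc+b}$ of the second, and it takes the increment $t_iu_i$ to $t_iGu_i$.
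Since $\eta$ is independent of $c$, the local forms glue to a non-zero $(k+1)$-form $\eta$ on $B$.

By Step 3, every difference of $A$ is killed by $\sym$.
This says that $\partial_v\eta(v,u_1,\dots,u_k)=0$.
By \eqref{eq:killing}, $\nabla\eta$ is a parallel $(k+2)$-form, so it vanishes by \eqref{eq:vanish} and \eqref{eq:coinv}.
Then $\eta$ is a parallel form of degree $k+1\geq2$, so it vanishes too.
This contradiction shows that $k=0$.

\emph{Step 5. Conclusion.}
The forms $A^c$ now glue to a single $1$-form $A$ on $B$ with $\sym A\geq0$.
Since $B$ has a balanced metric, \eqref{eq:obstruction} gives $\sym A=0$.
By \eqref{eq:killing}, $A$ has a representative whose coefficients are affine functions in each chart.

Let $y$ be any point of a chart, and take $c=y$.
Monotonicity on $E_y$ gives $(A_x-\alpha_y)(x-y)\geq0$ for almost every $x$, and hence for every $x$ by continuity.
Putting $x=y\pm\epsilon v$ and letting $\epsilon\to0$ gives $\alpha_y=A_y$.
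So $\alpha$ is smooth and $\sym\alpha=0$.
Therefore $\alpha(\partial e)=0$ for every segment $e$, which contradicts Step 1.
\end{proof}

\section{Tropical forms and the size of the Chow group}

\subsection{Infinite dimensionality}
We begin with the obstruction that comes from a shortage of curves.

\begin{prop}\label{prop:notconnected}
If $B$ is not curve-connected, then $\CH_0(B)_{\hom}$ is infinite-dimensional.
\end{prop}
\begin{proof}
Call two points equivalent if they are equal or lie on a connected compact tropical curve.
This is an equivalence relation, because a sum of curves is a curve.
By hypothesis, there are an equivalence class $L$ and points $x\in L$, $y\notin L$.
For a $0$-cycle $z$, let $\deg_Lz$ be the sum of its coefficients at the points of $L$.

Let $\Gamma\subset B\times\R$ be connected and horizontal at infinity.
Its projection to $B$ is a point or a connected compact tropical curve, where an edge that is not contracted gets the weight $w_e$ times the divisibility of its projected direction.
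So the degree zero cycle $z(\Gamma)$ is supported in a single class, and $\deg_Lz(\Gamma)=0$.
Hence $\deg_L$ descends to $\CH_0(B)$.
It is at most $k$ on any cycle $\sum_{i=1}^k(b_i^+-b_i^-)$, whereas it equals $k+1$ on $(k+1)(x-y)$.
\end{proof}

The first part of the next statement is the main theorem of \cite{MB}.

\begin{prop}\label{prop:forms}
Let $\omega$ be a non-zero tropical $p$-form on $B$.
\begin{enumerate}
\item If $p\geq2$, then $\CH_0(B)_{\hom}$ is infinite-dimensional.
\item If $p>r\geq0$, then $\CH_0(B)$ is not supported in dimension $r$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a finite atlas.
Let $\Lambda\subset\R$ be a countable $\Q$-subspace containing the entries of the translation parts of all its transition maps.
Let $\Phi$ be the space of $\Q$-linear maps $\phi:\R\to\Q$ that vanish on $\Lambda$.
Applying $\phi$ to the coordinates of $x\in B$ gives a rational tangent vector $\phi(x)$ at $x$.
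It is independent of the chart of the atlas, because $\phi(Gx+b)=G\phi(x)$.
Define an alternating $p$-linear form $I(x)$ on $\Phi$ by
$$
I(x)(\phi_1,\dots,\phi_p)=\omega(\phi_1(x),\dots,\phi_p(x)),
$$
and extend $I$ additively to $0$-cycles.

We claim that $I$ descends to $\CH_0(B)$.
Define $\phi(y)$ in the same way for $y\in B\times\R$, and consider the section
$$
\alpha_y=(\omega\wedge d\tau)(\phi_1(y),\dots,\phi_p(y),-).
$$
For an integral vector $u$ we have $\phi(y+su)=\phi(y)+\phi(s)u$.
So $\alpha(u)$ is constant along edges of direction $u$, and the left side of \eqref{eq:stokes} is zero.
Since $\alpha_{(x,\tau)}(\partial_\tau)=I(x)(\phi_1,\dots,\phi_p)$, the right side is $I(z(\Gamma))(\phi_1,\dots,\phi_p)$.
This proves the claim.

Choose points $x_0,\dots,x_m$ in one chart whose $n(m+1)$ coordinates are linearly independent in $\R/\Lambda$, and choose $v_1,\dots,v_p\in\Q^n$ with $\omega(v_1,\dots,v_p)=1$.
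For $1\leq j\leq m$ there are $\phi_i^j\in\Phi$ with $\phi_i^j(x_j)=v_i$ and $\phi_i^j(x_l)=0$ for $l\neq j$.
In particular $I\neq0$.

For (1), put $z=\sum_{j=1}^m(x_j-x_0)$.
Since $p\geq2$, the value $I(z)(\phi_1^j,\phi_2^l,\dots,\phi_p^l)$ is $1$ if $j=l$ and $0$ otherwise.
So the map $\phi\mapsto I(z)(\phi,-,\dots,-)$ has rank at least $m$.
For a cycle supported on at most $2k$ points, the corresponding map factors through $\Q^{2kn}$.
If $m>2kn$, then $z$ is not equivalent to any such cycle.

For (2), take finitely many rational polyhedra of dimension at most $r$.
Include their charts in the atlas, and include in $\Lambda$ the coordinates of one point of each polyhedron.
For $x$ in one of the polyhedra, all the vectors $\phi(x)$ are then tangent to it, so $I(x)=0$ because $p>r$.
As $I\neq0$, these points do not generate $\CH_0(B)$.
\end{proof}

\subsection{Finite dimensionality}
A single kind of relation will be enough.

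\begin{lem}\label{lem:trapezoid}
If $B$ is curve-connected, then the map $\chi:B\to\CH_0(B)$ that sends a point to its class is line-affine.
\end{lem}
\begin{proof}
We must show that $\chi(x)+\chi(y)=\chi(x+su)+\chi(x+tu)$ for $y=x+(s+t)u$.
After relabelling the four points, we may assume that $u$ is primitive and that $0<s\leq t$.
By Proposition \ref{prop:segments}, some compact tropical curve $C$ contains $[x,y]$.
In $C\times\{0\}\subset B\times\R$, lower the weight along $[x,y]\times\{0\}$ by one, and insert the path
$$
(x,0),\quad(x+su,s),\quad(x+tu,s),\quad(y,0)
$$
with weight one.
Its edges have directions $(u,1)$, $(u,0)$ and $(u,-1)$, the middle edge being absent if $s=t$.
Attach rays of weight one towards $-\infty$ at the first and last points, and towards $+\infty$ at the other two.
The result is balanced and has non-negative weights, and it gives the required relation.
\end{proof}

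\begin{thm}\label{thm:main}
For a closed connected integral affine manifold $B$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\CH_0(B)_{\hom}$ is finite-dimensional.
\item[(b)] $\alb:\CH_0(B)_{\hom}\to\Alb(B)$ is an isomorphism.
\item[(c)] $B$ satisfies \eqref{eq:vanish} and is curve-connected.
\item[(d)] $B$ satisfies \eqref{eq:vanish} and has a balanced metric.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions \ref{prop:notconnected} and \ref{prop:forms} give (a)$\Rightarrow$(c).
Propositions \ref{prop:tometric} and \ref{prop:tocurves} give (c)$\Leftrightarrow$(d).
For the remaining implications, put $V=\Hom(H^0(T^*_\Z B),\R)=N_\pi\otimes\R$.
Evaluation of forms gives a surjection $\mathrm{ev}:T_xB\to V$, which identifies $V$ with the coinvariants of the holonomy on $T_xB$.

(c)$\Rightarrow$(b).
By Lemmas \ref{lem:trapezoid} and \ref{lem:symbol}, the map $\chi:B\to\CH_0(B)$ has degree at most one.
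So there is a parallel family of homomorphisms $H_x:T_xB\to\CH_0(B)_{\hom}$, possibly zero, with $H_x(v)=\chi(x+v)-\chi(x)$ for small $v$.
Being parallel, it has the form $H_x=h\circ\mathrm{ev}$ for a single homomorphism $h:V\to\CH_0(B)_{\hom}$.
Cutting a path $\gamma$ into short pieces gives
$$
\chi(\gamma(1))-\chi(\gamma(0))=h\Big(\int_\gamma-\Big).
$$
Hence $h$ is onto and kills the periods of loops, so it induces a surjection $\bar h:\Alb(B)\to\CH_0(B)_{\hom}$.
The composite $\alb\circ\bar h$ is the identity on the classes of $\mathrm{ev}(v)$ for small $v$, and these generate $\Alb(B)$.
So $\bar h$ is inverse to $\alb$.

(b)$\Rightarrow$(a).
A parallel $1$-form with zero periods is the differential of a function.
It vanishes at a maximum of that function, and so it is zero.
The periods therefore span $V$, and some bounded subset of $V$ maps onto $\Alb(B)$.
For small $v$, the Albanese image of $k(\chi(x+v)-\chi(x))$ is the class of $k\,\mathrm{ev}(v)$.
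For one sufficiently large $k$, these classes exhaust $\Alb(B)$.
Since $\alb$ is injective, (a) follows.
\end{proof}

\begin{thm}\label{thm:support}
Let $B$ be curve-connected and let $r\geq0$.
Then $\CH_0(B)$ is supported in dimension $r$ if and only if $H^0(\wedge^pT^*_\Z B)=0$ for all $p>r$.
\end{thm}
\begin{proof}
One direction is Proposition \ref{prop:forms}(2).
For the other, take a chart centered at a point $x$.
Let $W$ be the intersection of a small closed cube about $x$ with the union of the coordinate subspaces of dimension at most $r$.
Let $M$ be the quotient of $\CH_0(B)$ by the classes of the points of $W$.
The induced map $\bar\chi:B\to M$ is line-affine by Lemma \ref{lem:trapezoid}, and its degree $p$ is at most $r$ by Lemma \ref{lem:symbol}.

Suppose that $p\geq1$.
If $v_1,\dots,v_p$ are small multiples of coordinate vectors, then $H_x(v_1,\dots,v_p)$ is a signed sum of values of $\bar\chi$ on $W$, so it is zero.
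By multi-additivity $H_x=0$, contradicting Lemma \ref{lem:symbol}.
So $\bar\chi$ is constant, with value $\bar\chi(x)=0$, and $M=0$.
\end{proof}

\subsection{Hessian manifolds and Klein bottles}
Part (3) below uses a theorem of Cheng and Yau \cite{CY}: a closed affine manifold with a Hessian metric and a parallel volume form has a parallel Riemannian metric.
Applied to the orientation cover, it shows that a Hessian $B$ has finite linear holonomy, since $\GL(n,\Z)$ is discrete.

\begin{prop}\label{prop:examples}\leavevmode
\begin{enumerate}
\item If $B$ has a Hessian metric, then $\alb$ is an isomorphism if and only if \eqref{eq:vanish} holds.
\item In every dimension $n\geq2$ there is a $B$ that satisfies \eqref{eq:vanish} and has infinite-dimensional $\CH_0(B)_{\hom}$.
\item If $n=2$, then $\CH_0(B)_{\hom}$ is finite-dimensional if and only if $B$ is non-orientable and has finite linear holonomy.
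\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $g$ be a Hessian metric.
Its cofactor matrix $\sigma=\det(g)\,g^{-1}$ is a global positive definite tensor, because the transition maps have determinant $\pm1$.
Locally $g$ is the Jacobian matrix of a gradient map, and the cofactor matrix of a Jacobian is divergence-free (Piola's identity).
So $\sigma$ is balanced, and Theorem \ref{thm:main} applies.

(2) Let $K$ be the quotient of $\R^2$ by the group generated by
$$
a(x,y)=(x+\tfrac12,\,-y),\qquad b(x,y)=(x+y+\tfrac12,\,y+1).
$$
In the smooth coordinates $(z,y)$, where $z=x-y^2/2$, these maps become $(z+\frac12,-y)$ and $(z,y+1)$.
So $K$ is an integral affine Klein bottle.
It is non-orientable, so it has no non-zero tropical $2$-form.
The constant covectors fixed by $a$ are the multiples of $dx$, and $b^*dx=dx+dy$, so it has no non-zero tropical $1$-form either.
The form $\beta=-dz=y\,dy-dx$ descends to $K$, and
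$$
\sym\beta=dy\otimes dy.
$$
Now take $B=K^m$ or $B=K^m\times\R/\Z$, with $m\geq1$.
The algebra of parallel forms on a product is the tensor product of those of the factors, so $B$ satisfies \eqref{eq:vanish}.
By \eqref{eq:obstruction}, applied to the pullback of $\beta$, there is no balanced metric on $B$.
Theorem \ref{thm:main} shows that $\CH_0(B)_{\hom}$ is infinite-dimensional.

(3) A surface satisfies \eqref{eq:vanish} exactly when it is non-orientable.
If the linear holonomy is finite, averaging gives a parallel positive definite tensor, which is balanced.
Conversely, let $\sigma$ be balanced, and define a metric by $g_{11}=\sigma^{22}$, $g_{12}=-\sigma^{12}$, $g_{22}=\sigma^{11}$.
The equation $\dv\sigma=0$ becomes $\partial_ig_{jk}=\partial_jg_{ik}$, so $g$ is Hessian and the linear holonomy is finite.
Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
The obstruction on $K$ can be seen directly.
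A segment $e$ of direction $u$ and length $\ell$ has $\beta(\partial e)=\ell\,dy(u)^2$.
So every compact tropical curve in $K$ is a union of circles $\{y=\text{const}\}$.
By the proof of Proposition \ref{prop:notconnected}, $\CH_0(K)$ surjects onto the free abelian group on this uncountable set of circles, although $\Alb(K)=0$.
\end{rmk}

\begin{example}\label{ex:sol}
Let $G=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and let $B$ be the quotient of $(\R^2/\Z^2)\times\R$ by $(x,t)\mapsto(Gx,t+1)$.
Choose a smooth compactly supported function $\rho\geq0$ that is positive on $[0,1]$.
The tensor given in block form by
$$
\sigma=\Big(\sum_{j\in\Z}\rho(t-j)\,G^j(G^j)^{T}\Big)\oplus1
$$
descends to $B$.
It is a balanced metric, since its first block depends only on $t$.
The generator of the linear holonomy has eigenvalues $\varphi$, $-\varphi^{-1}$ and $1$, where $\varphi$ is the golden ratio.
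No product of two or three distinct eigenvalues equals $1$, so \eqref{eq:vanish} holds, and the tropical $1$-forms are the multiples of $dt$.
Theorem \ref{thm:main} gives $\CH_0(B)\cong\Z\oplus\R/\Z$.
The linear holonomy is infinite, so $B$ has no Hessian metric.
\end{example}

\begin{rmk}
Positivity of the weights is part of the definition in \cite{MB}, and it matters.
Suppose that weights of both signs are allowed, as for the cycles of \cite{AHR}.
Then the proof of Lemma \ref{lem:trapezoid} works on every $B$ with $C=0$, and the proof of Proposition \ref{prop:forms} is unchanged.
For the resulting quotient of $\CH_0(B)$, statements (a) and (b) are thus equivalent to \eqref{eq:vanish} alone.
For the Klein bottle $K$ this quotient is $\Z$, so the two conventions give different groups.
\end{rmk}

\end{document}
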